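\documentclass[prl,aps,twocolumn]{revtex4}

\usepackage{bm,amsmath,amssymb}

\newcommand{\ket}[1]{\left| #1\right\rangle}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Preparing Classical Thermal States below the Transfer Matrix Cost:\\ A Thinned Message Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a hybrid algorithm that prepares the coherent thermal state of an arbitrary Ising Hamiltonian using polynomially many qubits. It replaces each transfer matrix message by a short weighted list of spin configurations, which is accurate for every boundary condition. For a square lattice of width $N$ and polynomial length, with arbitrary fields and couplings of either sign bounded by $J$, the cost falls from $2^N$ to $(1+\tanh\beta J)^N$, up to polynomial factors. This improves on both the transfer matrix cost and the worst-case quantum walk bound at every nonzero temperature. The lists cannot be shortened by more than a polynomial factor. For layered models, any classical sampler with a smaller base would beat exhaustive search for the satisfiability of Boolean formulas by an exponential factor.
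\end{abstract}

\maketitle

Thermal states of frustrated spin systems are a standard target for quantum simulation. One route to them starts from a Markov chain with gap $\Delta$, whose cost $1/\Delta$ is reduced to about $1/\sqrt{\Delta}$ by quantum walks \cite{Szegedy,Somma,Wocjan}. Take an Ising model on a square lattice of width $N$, with couplings bounded by $J$, and put $K=\beta J$. The canonical path argument \cite{Berger} bounds $1/\Delta$ by about $e^{4KN}$, so the quantum cost is about $e^{2KN}$. Bilgin and Boixo \cite{Bilgin} obtain a similar dependence by merging thermalized regions. Polynomial algorithms exist at high temperature \cite{Weitz,Zhang}, for ferromagnets in a uniform field \cite{JS}, and for planar models without fields \cite{Barahona}. With arbitrary signs and fields, however, the ground state problem is NP-hard \cite{Barahona}, and the gap bounds deteriorate without limit as $K$ grows.

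A second route avoids the gap. Extending work of Lidar and Biham \cite{Lidar} and Zalka \cite{Zalka}, Yung, Nagaj, Whitfield and Aspuru-Guzik \cite{Yung} computed rotation angles by belief propagation and reached a cost of order $2^N$ for the square lattice. Exact contraction of the lattice one site at a time has the same cost \cite{Markov,Liu}. Recent subexponential algorithms for general graphs \cite{Guo} take time $2^{O(n/(\log n)^{1/4})}$ for $n$ spins, which is much larger when $n=N^2$. To our knowledge, the best worst-case bound for this problem has therefore been $\min(2,e^{2K})^N$. In this letter we lower it to $(1+\tanh K)^N$. The exponent is smaller for every $0<K<\infty$, because $1+\tanh K<\min(2,e^{K})$.

As in Ref.~\cite{Yung}, the target is the coherent encoding of a thermal state (CETS),
\begin{equation}\label{cets}
\ket{\psi}=\sum_{s}\sqrt{e^{-\beta H(s)}/Z}\,\ket{s},\qquad s\in\{\pm1\}^n,
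\end{equation}
and it is built by adding one qubit at a time with a controlled rotation. The angles come from messages, which are partial sums of Boltzmann weights. An exact message stores one number for each of the $2^N$ configurations of a row. At nonzero temperature, the rest of the lattice sees that row only through bonds of finite strength, so nearby configurations can stand in for each other. We use this to discard all but an exponentially small fraction of the message.

Random pruning of messages is an old idea. It appears in the Monte Carlo transfer matrix \cite{Nightingale}, in particle filters \cite{Fearnhead}, and in particle and stochastic belief propagation \cite{Ihler,Noorshams}. Our pruning step is an instance of sensitivity sampling \cite{Langberg}, and we estimate the sensitivities by hashing, as is done for kernel sums \cite{Charikar,Siminelakis}. What is new here is a pruning rule for Ising messages that reaches the optimal worst-case list size in time nearly linear in that size, and the bounds on state preparation that follow from it.

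\emph{The thermal width of a spin ordering ---}
We allow any Hamiltonian
\begin{equation}\label{ham}
H(s)=\sum_{A}J_A\prod_{i\in A}s_i ,
\end{equation}
given as a list of subsets $A\subseteq\{1,\dots,n\}$ with rational numbers $\beta J_A$. Let $\ell\ge n$ be the length of this list in bits. Cut the system after spin $k$, and write $s=(x,t)$, where $x=s_1\cdots s_k$ and $t=s_{k+1}\cdots s_n$. Then
\begin{equation}
H(x,t)=H_{\le k}(x)+H_{>k}(t)+V_k(x,t),
\end{equation}
where $V_k$ contains the terms that meet both sides. For each spin $v>k$, let $B_v$ be the sum of $\beta|J_A|$ over the terms of $V_k$ that contain $v$. We define
\begin{equation}\label{width}
W_k=\prod_{v>k}\left(1+\tanh B_v\right),\qquad W=\max_{0\le k<n}W_k ,
\end{equation}
and call $W$ the \emph{thermal width} of the ordering. Our main result is the following.

\emph{For every $0<\epsilon<1/2$, a randomized classical computation of length}
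\begin{equation}\label{main}
W\cdot\poly(\ell,\log1/\epsilon)
\end{equation}
\emph{produces, with probability at least $1-\epsilon$, a quantum circuit that prepares $\ket{\psi}$ to within $\epsilon$ in norm, up to a global phase. The number of one- and two-qubit gates is also bounded by (\ref{main}). The circuit acts on $\poly(\ell,\log1/\epsilon)$ qubits and uses no quantum random access memory.}

A spin with no coupling across the cut contributes a factor $1$ to $W_k$, and every other spin contributes less than $2$. Thus $W\le2^z$, where $z$ is the largest number of spins $v>k$ that are coupled across one cut. Our exponential factor is consequently never worse than that of Ref.~\cite{Yung}, and it tends to $2^z$ at zero temperature. The next two sections prove the result.

\emph{Thinning a belief propagation message ---}
A \emph{list} at cut $k$ is a nonempty set $Q$ of configurations $t$ with positive weights $w(t)$. It represents the function
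\begin{equation}\label{list}
Z_Q(x)=\sum_{t\in Q}w(t)\,e^{-\beta H(x,t)} .
\end{equation}
Fix $0<\delta,\eta<1/2$ and put $m=n+\lceil\log_2(8/\eta)\rceil$. We show that, with probability at least $1-\eta$, any list $Q$ can be replaced by a reweighted sublist $P$ such that
\begin{equation}\label{thin}
|P|\le\frac{50\,m^2}{\delta^2}\,W_k,\qquad
\left|\frac{Z_P(x)}{Z_Q(x)}-1\right|\le\delta\quad\text{for all }x .
\end{equation}
The time needed is $|Q|$ times a polynomial.

We first bound the fraction of $Z_Q(x)$ that a single entry can carry. Let $F(t)=w(t)e^{-\beta H_{>k}(t)}$. This fraction is
\begin{equation}
r_x(t)=\frac{F(t)\,e^{-\beta V_k(x,t)}}{\sum_{t'\in Q}F(t')\,e^{-\beta V_k(x,t')}} .
\end{equation}
Flipping spin $v$ changes $\beta V_k$ by at most $2B_v$. Therefore, for all $x$,
\begin{equation}\label{share}
r_x(t)\le\frac{F(t)}{\sum_{t'\in Q}F(t')\,\kappa(t,t')},
\end{equation}
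where $\kappa(t,t')$ is the product of $e^{-2B_v}$ over the spins $v$ at which $t$ and $t'$ differ. Direct evaluation of the right-hand side for every $t$ takes $|Q|^2$ steps, which is too slow. We use instead the identity behind the high-temperature expansion. With $\tau_v=\tanh B_v$, and with square brackets denoting an indicator,
\begin{equation}\label{onespin}
(1+\tau_v)\,e^{-2B_v[t_v\ne t'_v]}=(1-\tau_v)+2\tau_v\,[t_v=t'_v].
\end{equation}
Let $S$ be a random set that contains each spin $v>k$ independently with probability $\tau_v$, and let $t_S$ be the restriction of $t$ to $S$. The product of Eq.~(\ref{onespin}) over $v$ is
\begin{equation}\label{expansion}
W_k\,\kappa(t,t')=\E_S\left(2^{|S|}\,[t_S=t'_S]\right).
\end{equation}
Sort $Q$ into bins according to $t_S$. Let $F_S(t)$ be the sum of $F$ over the bin that contains $t$, and define $Y_S(t)=2^{|S|}F_S(t)/F(t)$. Equations (\ref{share}) and (\ref{expansion}) give the first of the two inequalities
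\begin{equation}\label{two}
r_x(t)\le\frac{W_k}{\E_S\,Y_S(t)},\qquad
\sum_{t\in Q}\frac{1}{Y_S(t)}\le1 .
\end{equation}
The second holds for every $S$, because each nonempty bin contributes exactly $2^{-|S|}$ and there are at most $2^{|S|}$ bins. By Jensen's inequality, the bounds (\ref{share}) therefore sum to at most $W_k$. This fact is also a case of the maximum diversity theorem \cite{Leinster}, in which $W_k$ is called the magnitude of the kernel $\kappa$. The form (\ref{two}) has the advantage that it can be used in an algorithm.

The algorithm draws $m$ independent sets $S_1,\dots,S_m$, sorts the list once for each, and forms
\begin{equation}
u(t)=2W_k\sum_{j=1}^m\frac{1}{Y_{S_j}(t)},\qquad \sum_{t\in Q}u(t)\le2mW_k .
\end{equation}
For fixed $t$, Markov's inequality gives $Y_{S_j}(t)\le2\,\E_SY_S(t)$ with probability at least $1/2$. Since $|Q|\le2^n$, every $t$ has at least one such $j$, except with probability $2^{n-m}\le\eta/8$. In that case Eq.~(\ref{two}) implies
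\begin{equation}\label{dominate}
r_x(t)\le u(t)\qquad\text{for all }x\text{ and }t .
\end{equation}
Now put $R=3m/\delta^2$. For each $t$ choose a power of two $p(t)\in[2^{-n},1]$ with
\begin{equation}\label{keep}
\min\{1,Ru(t)\}\le p(t)\le4Ru(t)+2^{-n}.
\end{equation}
Keep $t$ independently with probability $p(t)$, and give each survivor the weight $w(t)/p(t)$. The survivors form $P$.

To check Eq.~(\ref{thin}), fix $x$. The ratio $Z_P(x)/Z_Q(x)$ is a sum of independent terms with total mean $1$. The terms with $p(t)=1$ are not random. By Eqs.~(\ref{dominate}) and (\ref{keep}), all other terms lie in $[0,1/R]$, so the variance is at most $1/R$. Bernstein's inequality bounds the probability of a deviation larger than $\delta$ by $2e^{-\delta^2R/3}=2e^{-m}$. The sum over all $x$ is at most $\eta/4$. The expected size of $P$ is at most $8mRW_k+1\le\mu$, where $\mu=25m^2W_k/\delta^2$. By the Chernoff bound, the size exceeds $2\mu$ with probability at most $e^{-\mu/3}\le\eta/8$.

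Finite precision causes no difficulty. Equation (\ref{keep}) requires $u(t)$ only within a factor of two. All the sums involved have positive terms, so floating-point numbers of polynomial length suffice at any temperature. Rounding the $\tau_v$ to $O(\log(mn/\eta))$ bits changes the joint law of the sets $S_j$ by at most $\eta/2$ in total variation. The four failure probabilities add up to at most $\eta$, which proves Eq.~(\ref{thin}).

\emph{From lists to controlled rotations ---}
We build lists $P_n,P_{n-1},\dots,P_0$, starting from the far end of the system, and abbreviate $Z_{P_k}$ to $Z_k$. The list $P_n$ contains the empty configuration with weight $1$, so that $Z_n(s)=e^{-\beta H(s)}$. To obtain $P_{k-1}$, extend each entry of $P_k$ by both values of $s_k$, leaving its weight unchanged, and thin the result at cut $k-1$. We take $\delta=1/(4n)$ and $\eta=\epsilon/n$, and stop if a list is empty or violates the size bound. All weights are powers of two no larger than $2^{n^2}$, and they are stored exactly. The running time is bounded by (\ref{main}).

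With probability at least $1-\epsilon$, all $n$ thinning steps succeed. Then, for every $k$ and every $x=s_1\cdots s_{k-1}$,
\begin{equation}\label{rho}
\rho_k(x)\equiv\frac{Z_{k-1}(x)}{Z_k(x,+)+Z_k(x,-)}\in[1-\delta,1+\delta].
\end{equation}
The circuit adds qubit $k$ by the rotation
\begin{equation}\label{rot}
\ket{x}\ket{0}\to\ket{x}\left(\cos\theta_x\ket{+}+\sin\theta_x\ket{-}\right),
\end{equation}
where $\tan^2\theta_x=Z_k(x,-)/Z_k(x,+)$, and $\ket{\pm}$ denote the computational basis states with $s_k=\pm1$. After $n$ rotations the state is $\sum_s\sqrt{q(s)}\ket{s}$, and the product of conditional probabilities telescopes:
\begin{equation}\label{telescope}
q(s)=\prod_{k=1}^n\frac{\rho_k\,Z_k(s_1\cdots s_k)}{Z_{k-1}(s_1\cdots s_{k-1})}
=\rho(s)\,\frac{e^{-\beta H(s)}}{Z_0}.
\end{equation}
Here $\rho(s)=\prod_k\rho_k$ lies in $[3/4,4/3]$.

The remaining factor $\rho(s)$ can be computed from the lists, so rejection sampling \cite{Ozols} removes it. Rotate a flag qubit so that it signals acceptance with probability $a(s)=3/(4\rho(s))\in[9/16,1]$. The accepted component is
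\begin{equation}
\sum_s\sqrt{q(s)a(s)}\ket{s}=\sqrt{\frac{3Z}{4Z_0}}\,\ket{\psi},
\end{equation}
and its squared norm is at least $9/16$. Fixed-point amplification \cite{Grover} turns a failure probability $f$ into $f^{3^j}$, with $O(3^j)$ uses of a circuit and its inverse. Hence $O(\log1/\epsilon)$ uses give $\ket{\psi}$ to within $\epsilon/2$.

It remains to compute $\ln Z_k(x)$ to $b$ bits, with $x$ in superposition, on few qubits. The lists are classical and are wired into the circuit. For each $t\in P_k$, a reversible circuit of polynomial size evaluates $E_t(x)=\ln w(t)-\beta H(x,t)$ to $b+O(1)$ fractional bits. We first find the integer part $E_*$ of $\max_tE_t$ by binary search, in $\poly(\ell)$ steps. Each step runs through the list and counts the entries above a threshold, records whether the count is zero, and then undoes the count. We next run through the list again and add the numbers $e^{E_t-E_*}$ to an accumulator with $n+b+O(1)$ fractional bits. Each term is erased before the next is computed. The total is at least $1$, so its relative error is $O(2^{-b})$.

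This takes $|P_k|\,\poly(\ell,b)$ gates and $\poly(\ell,b)$ qubits, and the workspace is uncomputed after each rotation. The angle $\theta_x$ is a Lipschitz function of $\ln Z_k(x,-)-\ln Z_k(x,+)$, and the flag angle is H\"older continuous in $a(s)$. Taking $b=O(\log(n/\epsilon))$ keeps the total error of the $O(n\log1/\epsilon)$ rotations below $\epsilon/2$. This completes the proof of the main result.

The same lists have two classical uses. Drawing $s$ from $q$ and accepting it with probability $a(s)$ samples the Gibbs distribution to total variation error $O(\epsilon)$, in time (\ref{main}). Also, the sum of Eq.~(\ref{telescope}) over $s$ shows that $Z_0/Z$ lies between $(1-\delta)^n$ and $(1+\delta)^n$. With $\delta=\epsilon/(2n)$, this gives $Z$ to relative error $\epsilon$ in time $W\poly(\ell,1/\epsilon)$.

We now evaluate $W$ for some models of interest.

\emph{Square lattices and spin glasses in local fields ---}
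Take a lattice with $L$ rows of $N$ spins, numbered row by row. Suppose that the bonds between rows satisfy $\beta|J_{ij}|\le K$. The fields and the bonds within rows are unrestricted. Fields never cross a cut. At cut $k$, each of the spins $k+1,\dots,k+N$ has at most one vertical bond across the cut, and only spin $k+1$ can have a horizontal one. Hence
\begin{equation}\label{square}
W\le2\,(1+\tanh K)^N .
\end{equation}
The base is about $1.46$ at $K=1/2$, $1.76$ at $K=1$, and $1.96$ at $K=2$. At Onsager's coupling, $\tanh K=\sqrt2-1$, the cost is $2^{N/2}$, the square root of the transfer matrix cost. The length $L$ enters only through the polynomial factor.

The couplings need not be bounded. Let the vertical bonds be independent and identically distributed, as in a Gaussian spin glass, and put $\gamma=\E\ln(1+\tanh\beta|J|)<\ln2$. Hoeffding's inequality and a union bound over cuts give
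\begin{equation}
\ln W\le\gamma N+\sqrt{N\ln n}+\ln2
\end{equation}
with probability at least $1-1/n$.

Planarity plays no part in the argument. For pair interactions with $\beta|J_{ij}|\le K$ on a graph of maximum degree $D$, with arbitrary fields, we have $W\le(1+\tanh DK)^z$. The smallest $z$ over all orderings is the pathwidth of the graph \cite{Kinnersley}. Given an optimal ordering, the cost is therefore exponentially smaller than $2^{\text{pathwidth}}$ for all fixed $D$ and $K$.

\emph{Spin chains with power-law interactions ---}
Consider a chain with $|J_{ij}|\le J|i-j|^{-\alpha}$, arbitrary signs and arbitrary fields. Exact messages now have exponentially many entries in $n$. For the spin at distance $d$ beyond the cut,
\begin{equation}
B_{k+d}\le K\left(d^{-\alpha}+\frac{d^{1-\alpha}}{\alpha-1}\right),\qquad K=\beta J .
\end{equation}
We sum the bound $\ln(1+\tanh B)\le\min(B,\ln2)$ over $d$. For $\alpha=2$ this gives $W\le e^{3K}n^{K}$, which is polynomial at every fixed temperature. For fixed $\alpha>2$, split the sum at $d=(1+K)^{1/(\alpha-1)}$ to obtain
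\begin{equation}
\ln W=O\big((1+K)^{1/(\alpha-1)}\big),
\end{equation}
independently of $n$. The preparation then remains polynomial up to $K=O((\log n)^{\alpha-1})$, whereas bounds of the form $e^{O(K)}$ require $K=O(\log n)$.

\emph{Optimality of the base ---}
We first show that the factor $W_k$ in Eq.~(\ref{thin}) is necessary. Take $\beta H(x,t)=-K\sum_{i=1}^Nx_it_i$, and let $Q$ contain all $t$ with weight $1$. Then $Z_Q(x)=C\equiv(2\cosh K)^N$ for every $x$. Suppose a list $P$ has $C/2\le Z_P(x)\le2C$ for all $x$. Setting $x=t$ gives $w(t)\le2Ce^{-KN}$ for each entry. Averaging over $x$ gives $\sum_tw(t)(\cosh K)^N\ge C/2$. Together these imply
\begin{equation}
|P|\ge\tfrac14\left(e^K/\cosh K\right)^N=\tfrac14(1+\tanh K)^N .
\end{equation}

The same base is a barrier for algorithms of any kind. Fix a rational $K>0$. A \emph{layered model of range $r$} consists of rows of $N$ spins, joined only by vertical bonds with $\beta|J_{ij}|\le K$, together with arbitrary terms that span at most $r$ consecutive sites of one row. This is the setting of coupled groups in Ref.~\cite{Yung}. At most $r$ spins beyond a cut belong to a row term that crosses it, so $W\le2^r(1+\tanh K)^N$. We prove the following converse.

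\emph{Suppose that a classical (or quantum) algorithm samples all layered models to total variation error $1/4$ in time $\lambda^N2^{O(r)}\poly(\ell)$, where $\lambda>1$. Then, for every}
\begin{equation}\label{c}
c>\frac{\ln\lambda}{\ln(1+\tanh K)},
\end{equation}
\emph{the satisfiability of Boolean formulas with $y$ variables and size $M$ can be decided by a randomized (or quantum) algorithm in time $2^{cy}\poly(M)$.}

A classical sampler with $\lambda<1+\tanh K$ would thus give $c<1$. A quantum algorithm for the CETS with $\lambda<\sqrt{1+\tanh K}$ would give $c<1/2$, which beats Grover search. We know of no such algorithm for formulas of arbitrary polynomial size. We reduce from formulas, as in Ref.~\cite{Abboud}, and do not assume the strong exponential time hypothesis. The recent refutation of the exponential time hypothesis (see Ref.~\cite{Guo}) makes that assumption unavailable, but its running time is subexponential only in the size of the instance.

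The idea is to carry an assignment from row to row in an error-correcting code. Choose a rate $\sigma<\log_2(1+\tanh K)$ with $(\log_2\lambda)/\sigma<c$, and put $g=\log_2(1+\tanh K)-\sigma>0$. Let $G$ be a uniformly random binary linear map from $d=\lfloor\sigma b\rfloor$ bits to $b$ bits. For $\xi\ne0$ the word $G\xi$ is uniform, so
\begin{equation}
\E\sum_{\xi\ne0}e^{-2K|G\xi|}\le2^d\left(\frac{1+e^{-2K}}{2}\right)^b\le2^{-gb},
\end{equation}
where $|\cdot|$ is the Hamming weight. With probability at least $9/10$ the sum is at most $\theta=10\cdot2^{-gb}$, and we assume this from now on. When $\theta<1$, the map $G$ is then injective. Normalize a ferromagnetic bond to have weight $1$ if its spins agree and $e^{-2K}$ otherwise. By linearity, the total weight for passing from any codeword to a different one through $b$ such bonds is at most $\theta$.

By formula balancing and Barrington's theorem \cite{Spira,Barrington}, the formula can be converted in polynomial time to a program with five internal states and $T=\poly(M)$ steps. Each step updates the state according to the value of one prescribed variable. The program ends in its accepting state exactly when the assignment satisfies the formula. Split the $y$ variables into $h=\lceil y/d\rceil$ groups. Choose $b=O(\log M)$ large enough that
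\begin{equation}\label{choice}
\theta(h+1)T\le\tfrac13,\quad 2^d\ge5,\quad \frac{b+1}{d}\log_2\lambda\le c .
\end{equation}

A row starts with two registers of $b$ spins. These are followed by $h$ data blocks of $b$ spins, each preceded by one bus spin, so $N=2b+h(b+1)$. Each row executes one step of the program, and the two registers alternate from row to row as input and output. A \emph{round} of $T$ rows executes the whole program. We use $\nu=hd+5$ rounds and impose the following constraints. (i) Every data block holds a codeword, and each register holds one of five codewords that name the states. (ii) Neighboring bus spins in a row agree. (iii) The bus spin preceding the block that encodes the queried variable equals that variable. (iv) The output register is the correct function of the input register and the first bus spin. (v) Every round starts in the initial state and ends in the accepting state.

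Each constraint spans at most $r=2b+1$ sites, so it expands into $\poly(M)$ terms of the form (\ref{ham}). Each violation adds $n+3$ to $\beta H$, where $n=\nu TN$ is the number of spins. Vertical bonds of strength $K$ join the data blocks of all consecutive rows. Within a round, they also join each output register to the input register of the next row. There are no other bonds.

Call a configuration \emph{legal} if it meets all the constraints. The illegal ones have total weight at most $2^ne^{-n-3}<1/20$. A \emph{kink} is a pair of bonded blocks or registers that hold different codewords, and we assign it to the round of its later row. A legal row is determined by its data and its input state. Summing row by row, the legal configurations with a given set of $j$ kinks have total weight at most $2^{hd}\theta^j$. Each round has at most $(h+1)T$ places for a kink. By Eq.~(\ref{choice}), the legal configurations with a kink in every round therefore have total weight at most
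\begin{equation}
2^{hd}\left[(1+\theta)^{(h+1)T}-1\right]^\nu\le2^{hd-\nu}=\tfrac1{32}.
\end{equation}
(Repeating a sweep until one pass is free of changes is a device from Ref.~\cite{Lokshtanov}.)

If the formula is satisfiable, it has a legal configuration without kinks, so $Z\ge1$. The sampler then returns a legal configuration having a round without kinks, with probability at least $1-\frac1{20}-\frac1{32}-\frac14>\frac23$. In that round the data are constant and the program runs correctly, so the data encode a satisfying assignment. We decode every row, test the result, and answer ``satisfiable'' only if a test succeeds. Including the choice of $G$, this finds a solution with probability above $1/2$ whenever one exists. Finally, $N\le y(b+1)/d+3b+1$, while $2^{O(r)}$ and $\ell$ are $\poly(M)$. By Eq.~(\ref{choice}) the running time is $2^{cy}\poly(M)$, as claimed.

\emph{Conclusion ---}
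The cost of preparing a classical thermal state is controlled by the thermal width, in which each spin at a cut counts as $1+\tanh B$ states instead of two. This gives an exponential improvement over exact transfer matrices at every nonzero temperature, for arbitrary fields and frustration. The saving arises in the classical preprocessing, so it also benefits classical sampling, and we claim no separation between quantum and classical computers. It disappears at zero temperature. Our reduction uses row interactions of logarithmic range, and it leaves open whether a smaller base is possible for strictly nearest-neighbor lattices. It is also open whether a quantum algorithm can approach the base $\sqrt{1+\tanh K}$ on long strips.

\begin{thebibliography}{99}

\bibitem{Szegedy} M. Szegedy, in \emph{Proc. 45th IEEE FOCS} (2004), p. 32.
\bibitem{Somma} R. D. Somma, S. Boixo, H. Barnum, and E. Knill, Phys. Rev. Lett. \textbf{101}, 130504 (2008).
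\bibitem{Wocjan} P. Wocjan and A. Abeyesinghe, Phys. Rev. A \textbf{78}, 042336 (2008).
\bibitem{Berger} N. Berger, C. Kenyon, E. Mossel, and Y. Peres, Probab. Theory Relat. Fields \textbf{131}, 311 (2005); arXiv:math/0308284.
\bibitem{Bilgin} E. Bilgin and S. Boixo, Phys. Rev. Lett. \textbf{105}, 170405 (2010); arXiv:1008.4162.
\bibitem{Weitz} D. Weitz, in \emph{Proc. 38th ACM STOC} (2006), p. 140.
\bibitem{Zhang} J. Zhang, H. Liang, and F. Bai, Inf. Process. Lett. \textbf{111}, 702 (2011).
\bibitem{JS} M. Jerrum and A. Sinclair, SIAM J. Comput. \textbf{22}, 1087 (1993).
\bibitem{Barahona} F. Barahona, J. Phys. A \textbf{15}, 3241 (1982).
\bibitem{Lidar} D. A. Lidar and O. Biham, Phys. Rev. E \textbf{56}, 3661 (1997).
\bibitem{Zalka} C. Zalka, Proc. R. Soc. Lond. A \textbf{454}, 313 (1998).
\bibitem{Yung} M.-H. Yung, D. Nagaj, J. D. Whitfield, and A. Aspuru-Guzik, Phys. Rev. A \textbf{82}, 060302(R) (2010); arXiv:1005.0020.
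\bibitem{Markov} I. L. Markov and Y. Shi, SIAM J. Comput. \textbf{38}, 963 (2008).
\bibitem{Liu} J.-G. Liu, L. Wang, and P. Zhang, Phys. Rev. Lett. \textbf{126}, 090506 (2021); arXiv:2008.06888.
\bibitem{Guo} N. Guo, B. Cheng, P. Rebentrost, and F. Pan, arXiv:2612.15446 (2026), and Refs.~25--27 therein.
\bibitem{Nightingale} M. P. Nightingale and H. W. J. Bl\"ote, Phys. Rev. Lett. \textbf{60}, 1562 (1988).
\bibitem{Fearnhead} P. Fearnhead and P. Clifford, J. R. Stat. Soc. B \textbf{65}, 887 (2003).
\bibitem{Ihler} A. Ihler and D. McAllester, in \emph{Proc. 12th AISTATS} (2009), p. 256.
\bibitem{Noorshams} N. Noorshams and M. J. Wainwright, IEEE Trans. Inf. Theory \textbf{59}, 1981 (2013); arXiv:1111.1020.
\bibitem{Langberg} M. Langberg and L. J. Schulman, in \emph{Proc. 21st ACM-SIAM SODA} (2010), p. 598.
\bibitem{Charikar} M. Charikar and P. Siminelakis, in \emph{Proc. 58th IEEE FOCS} (2017), p. 1032.
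\bibitem{Siminelakis} P. Siminelakis, K. Rong, P. Bailis, M. Charikar, and P. Levis, in \emph{Proc. 36th ICML} (2019), p. 5789.
\bibitem{Leinster} T. Leinster and M. W. Meckes, Entropy \textbf{18}, 88 (2016); arXiv:1512.06314.
\bibitem{Ozols} M. Ozols, M. Roetteler, and J. Roland, ACM Trans. Comput. Theory \textbf{5}, 11 (2013).
\bibitem{Grover} L. K. Grover, Phys. Rev. Lett. \textbf{95}, 150501 (2005).
\bibitem{Kinnersley} N. G. Kinnersley, Inf. Process. Lett. \textbf{42}, 345 (1992).
\bibitem{Abboud} A. Abboud, T. D. Hansen, V. Vassilevska Williams, and R. Williams, in \emph{Proc. 48th ACM STOC} (2016), p. 375.
\bibitem{Spira} P. M. Spira, in \emph{Proc. 4th Hawaii Int. Conf. on System Sciences} (1971), p. 525.
\bibitem{Barrington} D. A. Barrington, J. Comput. Syst. Sci. \textbf{38}, 150 (1989).
\bibitem{Lokshtanov} D. Lokshtanov, D. Marx, and S. Saurabh, ACM Trans. Algorithms \textbf{14}, 13 (2018).

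\end{thebibliography}

\end{document}
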